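\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\vz{\varphi}
\def\lz{\lambda}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\st{\subset}
\def\wz{\widetilde}
\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\ce{{\mathcal E}}
\def\cl{{\mathcal L}}
\def\cm{{\mathcal M}}
\def\cq{{\mathcal Q}}
\def\cw{{\mathcal W}}
\def\lv{{L^\vz}}
\def\hv{{H^\vz_m}}
\def\fl{{\mathfrak L_{\vz,m}}}
\def\lc{{L^\infty_{c,m}}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Musielak-Orlicz Campanato Spaces and Duality without Doubling Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
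\maketitle

\begin{abstract}
Let $\vz$ be a Musielak-Orlicz function of positive lower type and finite upper type, merely measurable in the space variable, and let $\hv(\rn)$ be the Hardy space defined by the grand maximal function of order $m$. We show that its dual is the direct sum of a Campanato-type space, tested on families of balls, and a space of singular functionals, and we determine exactly when the second summand vanishes. We then find a necessary and sufficient condition for the dual to be a Campanato space in the usual sense. For $\vz$ of upper type less than $1$, the condition is that $B\mapsto\|(1+|\cdot-x_B|/r_B)^{-n-m-1}\|_\lv$ is reverse doubling and that no function $|\cdot-y|^{-n-m-1}$ lies in $\lv$. These results contain the duality theorem of Y.~Liang and D.~Yang, and they apply to non-doubling weights and to measurable variable exponents.
\end{abstract}

\section{Introduction}\label{s1}

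The space BMO of John and Nirenberg \cite{jn} and its extensions by Campanato \cite{c64} measure how close a function is to a polynomial on each ball. Fix $m\in\zz_+:=\{0,1,\dots\}$ and let $\mathcal P_m$ be the space of polynomials on $\rn$ of degree at most $m$. For $b\in L^1_{\rm loc}$ and a ball or cube $E$, let $P_Eb\in\mathcal P_m$ be such that $b-P_Eb$ is orthogonal to $\mathcal P_m$ on $E$, and put
$$\osc(b,E):=\int_E|b-P_Eb|\,dx.$$
Every positive function $\varrho$ on the set of balls defines a \emph{Campanato space} $\cl^\varrho_m$. It consists of all $b$, taken modulo $\mathcal P_m$, with
$$\|b\|_{\cl^\varrho_m}:=\sup_B\frac{\osc(b,B)}{\varrho(B)}<\infty.$$
For $p\in(0,1]$, $m\ge\lfloor n(1/p-1)\rfloor$ and $\varrho(B)=|B|^{1/p}$, this is the dual of $H^p$; see \cite{fs72,tw80}. The weighted theory is due to Garc\'ia-Cuerva \cite{g79} and, for doubling weights, to Str\"omberg and Torchinsky \cite{st89}.

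Ky \cite{ky} replaced $L^p$ by a Musielak-Orlicz space. In this article, $\vz:\rn\times[0,\infty)\to[0,\infty)$ is measurable in $x$, continuous and nondecreasing in $t$, and positive for $t>0$. It has \emph{lower type} $p_0\in(0,1]$ and \emph{upper type} $p_1\in[p_0,\infty)$, that is,
\begin{equation}\label{type}
\vz(x,st)\le C\max\{s^{p_0},s^{p_1}\}\vz(x,t)\qquad(x\in\rn,\ s,t\ge0).
\end{equation}
Continuity is no restriction, because one may pass to $\int_0^t\vz(x,s)\,ds/s$. The space $\lv$ has the quasi-norm $\|g\|_\lv:=\inf\{\lz>0:\int\vz(x,|g|/\lz)\,dx\le1\}$. For $f\in\mathcal S'(\rn)$, let
$$f^*_m(x):=\sup_\psi\sup_{|y-x|<t}|f*[t^{-n}\psi(\cdot/t)](y)|,$$
where $\psi$ runs over the Schwartz functions with $(1+|x|)^{(m+2)(n+1)}|\partial^\gamma\psi(x)|\le1$ for $|\gamma|\le m+1$. The \emph{Hardy space} $\hv$ is defined by $\|f\|_\hv:=\|f_m^*\|_\lv<\infty$.

Let $\lc$ be the space of bounded, compactly supported functions orthogonal to $\mathcal P_m$. A function $b$ \emph{represents} $L\in(\hv)^*$ if $L(f)=\int fb$ for all $f\in\lc$. We say that \emph{the dual of $\hv$ is $Y$} if this relation is a bijection between $(\hv)^*$ and $Y$ with $\|L\|\sim\|b\|_Y$.

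One calls $\vz$ a \emph{growth function} if it has upper type $1$ and $\vz(\cdot,t)$ is a Muckenhoupt $A_q$ weight, uniformly in $t$, for some $q$. Let $q(\vz)$ be the infimum of these $q$, let $i(\vz)$ be the supremum of the lower types, and put $m(\vz):=\lfloor n(q(\vz)/i(\vz)-1)\rfloor$. Extending the case $m(\vz)=0$ in \cite{ky}, Liang and Yang \cite[Theorem 3.5]{ly} proved that, for a growth function satisfying a local dominated convergence condition and for $m\ge m(\vz)$, the dual of $\hv$ is
$$\cl_{\vz,1,m}:=\cl^\varrho_m\quad\text{with}\quad\varrho(B):=\|\chi_B\|_\lv;$$
see also the monograph \cite{ylk}. Yan, Yang and Yuan \cite{yyy} extended this to concave ball quasi-Banach function spaces. Zhang, Huang, Yang and Yuan \cite{zhyy} removed the concavity by testing oscillations on families of balls. Both articles assume a Fefferman-Stein maximal inequality. Thus all of these theorems require, at the least, the doubling condition $\|\chi_{2B}\|\le C\|\chi_B\|$.

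Our purpose is to settle the duality problem assuming only \eqref{type}. Put
$$N:=m+1,\qquad D:=n+m+1.$$
For a ball or cube $E$ with center $x_E$ and radius or side length $r_E$, let
$$\omega_E(x):=(1+|x-x_E|/r_E)^{-D},\qquad\rho(E):=\|\omega_E\|_\lv.$$
By Lemma \ref{basic} below, $\hv\ne\{0\}$ if and only if $\omega_{B(0,1)}\in\lv$. \emph{We assume this throughout.}

\begin{defn}\label{d1}
Let $k_{x,r}(E):=\min\{1,r_E/r\}^D$ if $E$ meets $B(x,r)$, and $k_{x,r}(E):=0$ otherwise. For numbers $\lz_j>0$ and balls or cubes $E_j$, put
$$\cm\{\lz_j,E_j\}(x):=\sup_{r>0}\sum_j\lz_jk_{x,r}(E_j).$$
The space $\fl$ consists of all $b\in L^1_{\rm loc}$, taken modulo $\mathcal P_m$, with
$$\|b\|_\fl:=\sup\frac{\sum_j\lz_j\osc(b,B_j)}{\|\cm\{\lz_j,B_j\}\|_\lv}<\infty,$$
the supremum being over all finite families of balls $B_j$ and numbers $\lz_j>0$.
\end{defn}

\begin{rem}\label{r1}
(i) We have $\cm\{\lz_j,B_j\}\ge\sum_j\lz_j\chi_{B_j}$ and, for a single ball, $\cm\{1,B\}\sim\omega_B$. In particular, $\|b\|_{\cl^\rho_m}\ls\|b\|_\fl$.

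(ii) The use of families of balls is borrowed from \cite{zhyy}, where the denominator is built from characteristic functions. Tails such as $\omega_B$ are familiar from the theory of $C_p$ weights \cite{s83}.
\end{rem}

The results are arranged in three sections.

Section \ref{s2} contains auxiliary decompositions of distributions, which do not involve $\vz$.

In Section \ref{s3}, we prove that $\fl$ is always the space of functions representing elements of $(\hv)^*$. The dual of $\hv$ is $\fl$ if and only if $\lv$ contains neither the constant $1$ nor any function
$$M_D\sigma(x):=\sup_{r>0}r^{-D}\sigma(B(x,r))$$
with $\sigma$ a nonzero positive Radon measure; see Theorem \ref{dual}.

In Section \ref{s4}, we decide when single balls suffice. By Theorem \ref{main}, the dual of $\hv$ is $\cl^\varrho_m$ for some $\varrho$ if and only if
\begin{equation}\label{point}
|\cdot-y|^{-D}\notin\lv\quad\text{for all }y\in\rn
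\end{equation}
and, for all finite families,
\begin{equation}\label{low}
\sum_j\lz_j\rho(B_j)\le C\|\cm\{\lz_j,B_j\}\|_\lv.
\end{equation}
One may then take $\varrho=\rho$. When $p_1<1$, condition \eqref{low} is equivalent to the \emph{reverse doubling condition}
\begin{equation}\label{rd}
\rho(\delta B)\le\tfrac12\rho(B)\quad\text{for some }\delta\in(0,1)\text{ and all balls }B.
\end{equation}
This simplification fails for $p_1=1$. Corollary \ref{cor} recovers the theorem of Liang and Yang, and Remark \ref{ex} shows that each of the possible behaviors occurs.

We end with some notation. Balls are open, dyadic cubes are half-open, and $AE$ is the concentric dilate of $E$. We write $x_j,r_j$ for $x_{B_j},r_{B_j}$, and $|\nabla^N\psi|:=\max_{|\gamma|=N}|\partial^\gamma\psi|$. Constants implicit in $\ls$ and $\sim$ depend only on $n$ and $m$ in Lemmas \ref{basic}--\ref{trunc} and Theorem \ref{dual}; elsewhere they may also depend on $\vz$. An \emph{atom on $E$} is a function $a\in\lc$ with $|a|\le\chi_E$. Since $\sup_E|P_Eb|\ls|E|^{-1}\int_E|b|$ (see \cite[p.~83]{tw80}),
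\begin{equation}\label{osc}
\osc(b,E)\sim\inf_{P\in\mathcal P_m}\int_E|b-P|\sim\sup\Big\{\Big|\int ab\Big|:\ a\text{ is an atom on }E\Big\}.
\end{equation}
Three consequences of \eqref{type} are used freely. First, $\int\vz(x,|g|/\|g\|_\lv)\,dx=1$ for $0\ne g\in\lv$. Second, $\int\vz(x,|g|)\,dx\le A$ implies $\|g\|_\lv\ls\max\{A^{1/p_0},A^{1/p_1}\}$. Third, dominated convergence holds in $\lv$.

\section{Maximal Functions and Auxiliary Decompositions}\label{s2}

For $f\in\mathcal S'(\rn)$ and an open set $O$, let
\begin{gather*}
\nu_f(O):=\sup\{|\langle f,\psi\rangle|:\ \psi\in C_c^\infty(O),\ |\nabla^N\psi|\le1\},\\
Gf(x):=\sup_{r>0}r^{-D}\nu_f(B(x,r)).
\end{gather*}
The Hardy-Littlewood maximal operator is denoted by $M$.

\begin{lem}\label{basic}
{\rm(i)} $f_m^*\sim Gf$ pointwise.

{\rm(ii)} If the sets $O_j\st O$ are open and $\sum_j\chi_{O_j}\le A$, then $\sum_j\nu_f(O_j)\le A\nu_f(O)$.

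{\rm(iii)} $r_B^{-D}\nu_f(B)\omega_B\le Gf$ for every ball $B$. If $f\in L^1_{\rm loc}$, then $\nu_f(B)\ls r_B^N\int_B|f|$, and so $Gf\ls Mf$.

{\rm(iv)} If $f=\sum_j\lz_ja_j$ in $\mathcal D'(\rn)$, with $a_j$ an atom on $E_j$, then $Gf\ls\cm\{\lz_j,E_j\}$.
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(B(x,r))$ and $|\nabla^N\psi|\le1$. By Taylor's formula,
\begin{equation}\label{tay}
|\partial^\gamma\psi|\ls r^{N-|\gamma|}\quad(|\gamma|\le N),\qquad\osc(\psi,E)\ls r^Dk_{x,r}(E).
\end{equation}
This gives (iv), the second part of (iii), and $Gf\ls f_m^*$. Conversely, an annular partition of unity splits each test function in the definition of $f^*_m(x)$ into pieces supported in $B(x,2^{l+2}t)$, $l\ge0$, whose $N$-th derivatives are $O(t^{-D}2^{-l(m+2)(n+1)})$. Since $(m+2)(n+1)>D$, we obtain $f_m^*\ls Gf$. For (ii), add test functions with suitable phases. The first part of (iii) follows from $B\st B(x,r_B+|x-x_B|)$.
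\end{proof}

Let $\cb_k$ be the family of balls of radius $2^{-k}$ centered in $(2^{-k}/2n)\zz^n$, and let $\cb:=\bigcup_{k\ge0}\cb_k$. Each $\cb_k$ has bounded overlap, and every point is within $2^{-k-2}$ of one of its centers. Since $D>n$, every ball $\wz B$ satisfies
\begin{equation}\label{geo}
\sum_{B\in\cb,\,B\st\wz B}r_B^D\ls r_{\wz B}^D.
\end{equation}
We also note that
\begin{equation}\label{18}
16B'\st18B\quad\text{whenever }B\cap B'\ne\emptyset\text{ and }r_{B'}\le r_B.
\end{equation}

The next lemma is a form of Calder\'on's grouping of a reproducing formula by level sets \cite{c77}; see also \cite{dkkp}.

\begin{lem}\label{group}
For $B\in\cb$, let $u_B$ be a bounded, possibly vector-valued, function vanishing off $B$. Put $s_k:=\sum_{0\le l<k}\sum_{B\in\cb_l}u_B$ and, for $B\in\cb_k$,
\begin{gather*}
h(B):=\sup_B\Big(|s_k|+\sum_{B'\in\cb_k}|u_{B'}|\Big),\\
h^*(B):=\max\{h(B'):\ B'\in\cb,\ 16B\st16B'\}.
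\end{gather*}
There exist families $\cw_i\st\{h^*>2^i\}$, $i\in\zz$, and a partition of $\{h^*>0\}$ into sets $\ce_{i,S}$, $S\in\cw_i$, such that

{\rm(a)} $\sum_{S\in\cw_i}\chi_{6S}\ls1$, and $B\st3S$ for $B\in\ce_{i,S}$;

{\rm(b)} $|\sum_{B\in\ce_{i,S},\,r_B>\epsilon}u_B|\le2^{i+2}$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
Write $B\preceq B'$ if $3B\st3B'$. This holds whenever $B$ meets $B'$ and $r_B\le r_{B'}/2$, and it implies $h^*(B)\ge h^*(B')$. Each ball has only finitely many balls above it. Let $\cw_i$ be the set of $\preceq$-maximal elements of $\{h^*>2^i\}$, listed in a sequence. Put $B$ in $\ce_{i,S}$ if $2^i<h^*(B)\le2^{i+1}$ and $S$ is the first member of $\cw_i$ with $B\preceq S$.

Suppose that $S,S'\in\cw_i$, that $6S$ meets $6S'$, and that $r_S\le r_{S'}/4$. Take $P\in\cb$ of radius $2r_S$ containing $x_S$. Then $|x_P-x_{S'}|\le8r_{S'}\le16(r_{S'}-r_P)$, so $h^*(P)\ge h^*(S')>2^i$. As $S\preceq P$, this contradicts the maximality of $S$. Hence the balls $6S$ containing a given point come from at most two generations, and (a) follows.

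If $B_1\preceq B\preceq B_0$ with $B_0,B_1\in\ce_{i,S}$, then $B\in\ce_{i,S}$. Indeed, $h^*(B_0)\le h^*(B)\le h^*(B_1)$, we have $B\preceq S$, and any earlier $S'$ above $B$ would be above $B_1$. Now fix $x$. Among the balls in (b) containing $x$, let $B_0\in\cb_{k_0}$ be a largest and $B_1\in\cb_{k_1}$ a smallest. If $k_0=k_1$, the sum at $x$ is bounded by $h(B_0)$. Otherwise, every $B\ni x$ of generation strictly between $k_0$ and $k_1$ occurs in it. The sum then differs from $s_{k_1}(x)-s_{k_0}(x)$ only by terms of generations $k_0$ and $k_1$, so it is bounded by $h(B_0)+h(B_1)\le2^{i+2}$.
\end{proof}

Fix a real even $\phi\in C_c^\infty(B(0,1/2))$ with $\int\phi=1$ and $\int x^\gamma\phi\,dx=0$ for $1\le|\gamma|\le m$. Put $\phi_k:=2^{kn}\phi(2^k\cdot)$. Let $\ca(B)$ be the set of atoms on $B$ with Lipschitz constant at most $1/r_B$. It is convex, balanced, and compact in the uniform norm.

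We call $f$ \emph{regular} if, for every ball $\wz B$,
$$\nu_f(\wz B)<\infty\quad\text{and}\quad\lim_{k\to\infty}\sum_{B\in\cb_k,\,B\st\wz B}\nu_f(B)=0.$$
Bounded functions are regular by Lemma \ref{basic}(iii). The following proof combines a Lipschitz truncation of the test function, in the spirit of \cite{af}, with a separation argument.

\begin{lem}\label{smooth}
Let $f$ be regular and compactly supported. There exist $\mu_B\ge0$ and $a_B\in\ca(B)$ such that $f-f*\phi=\sum_{B\in\cb}\mu_Ba_B$ in $\mathcal D'(\rn)$ and, for every ball $\wz B$,
\begin{equation}\label{pack}
\sum_{B\st\wz B}\mu_Br_B^D\ls\nu_f(C\wz B).
\end{equation}
In particular, the balls with $\mu_B\ne0$ lie in a bounded set, and the series converges absolutely against each smooth function.
\end{lem}

\begin{proof}
Consider the grids $\{2^{-k}([0,1)^n+z+(-1)^kt):k\in\zz,\ z\in\zz^n\}$, where $t\in\{0,\frac13,\frac23\}^n$. By the well-known one-third trick, each cube lies in a cube of one of these grids with at most six times its side length. Let $\mathcal T$ be the disjoint union of the grids, restricted to side lengths at most $2^8$. Write $T'\le T$ for inclusion within one grid. For $B\in\cb$, choose $T(B)\in\mathcal T$ containing $18B$ and of side length at most $216r_B$.

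Put $\sigma_T:=\nu_f(T^\circ)-\sum_{T'}\nu_f((T')^\circ)$, the sum being over the children of $T$. Lemma \ref{basic}(ii) gives $\sigma_T\ge0$. Each cube of diameter at most $2^{-k-1}$ lies in a ball of $\cb_k$. So Lemma \ref{basic}(ii) and regularity show that the remainder in the telescoping sum below tends to $0$. Hence, for $T\in\mathcal T$ and open $O$,
\begin{equation}\label{tree}
\sum_{T'\le T}\sigma_{T'}=\nu_f(T^\circ),\qquad\sum_{T'\st O}\sigma_{T'}\le3^n\nu_f(O).
\end{equation}
Since $f$ has compact support, $\sum_T\sigma_T<\infty$. For $\psi\in C_c^\infty(\rn)$, let
$$\beta_B:=r_B^{-D}\max_{a\in\ca(B)}\Big|\int a\psi\Big|\ls\|\nabla^N\psi\|_\infty,\qquad\beta_T^*:=\max_{B:\,T\le T(B)}\beta_B.$$
The last maximum is over a finite set and is $0$ if that set is empty. We claim that
\begin{equation}\label{bil}
|\langle f-f*\phi,\psi\rangle|\le C_0\sum_T\sigma_T\beta_T^*.
\end{equation}

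Take smooth partitions of unity $\{\eta_B\}_{B\in\cb_k}$ with $\eta_B$ supported in $\frac12B$ and $|\partial^\gamma\eta_B|\ls2^{k|\gamma|}$. Put $\psi_B:=\eta_B\cdot[(\phi_{k+1}-\phi_k)*\psi]$. For $x\in\frac12B$, the kernels $\partial^\gamma(\phi_{k+1}-\phi_k)(x-\cdot)$ with $|\gamma|\le N$, and $\partial^\gamma\phi_k(x-\cdot)$ with $|\gamma|=N$, belong to $C2^{k(n+|\gamma|)}\ca(B)$. Therefore
$$|\nabla^N\psi_B|\ls\beta_B\ \text{ on }\rn,\qquad|\nabla^N(\phi_k*\psi)|\ls\beta_B\ \text{ on }\tfrac12B.$$
Apply Lemma \ref{group} to $u_B:=\nabla^N\psi_B$. Here $s_k=\nabla^N[(\phi_k-\phi)*\psi]$, so
$$h(B')\ls\max\{\beta_B:\ B\cap B'\ne\emptyset,\ r_B\ge r_{B'}\}.$$
By \eqref{18}, for each $S\in\cw_i$ there is $B$ with $\beta_B>c2^i$ and $3S\st18B\st T(B)$. Thus $3S$ lies in a $\le$-maximal cube of $\{T:\beta_T^*>c2^i\}$. This set of cubes contains all descendants of its members. Lemmas \ref{group}(a) and \ref{basic}(ii), together with \eqref{tree}, now give
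$$\sum_{S\in\cw_i}\nu_f(3S)\ls\sum_{T:\,\beta_T^*>c2^i}\sigma_T.$$
Group the finite sum $(\phi_K-\phi)*\psi=\sum_{r_B>2^{-K}}\psi_B$ according to the sets $\ce_{i,S}$. By Lemma \ref{group}(b),
$$|\langle f,(\phi_K-\phi)*\psi\rangle|\le\sum_i2^{i+2}\sum_{S\in\cw_i}\nu_f(3S)\ls\sum_T\sigma_T\beta_T^*.$$
Letting $K\to\infty$ proves \eqref{bil}.

Let $K_T$ be the convex hull of $0$ and the sets $r_B^{-D}\ca(B)$ with $T\le T(B)$. The map $(g_T)\mapsto C_0\sum_T\sigma_Tg_T$ is continuous from the compact space $\prod_TK_T$ to $\mathcal D'(\rn)$ with the weak-$*$ topology. Its image is compact, convex and balanced, and its support function is the right side of \eqref{bil}. By the Hahn-Banach theorem, the image contains $f-f*\phi$. Hence
$$f-f*\phi=C_0\sum_T\sum_{B:\,T\le T(B)}\sigma_T\theta_{T,B}r_B^{-D}a_{T,B},$$
where $a_{T,B}\in\ca(B)$, $\theta_{T,B}\ge0$ and $\sum_B\theta_{T,B}\le1$. Collecting terms gives the required series, with $\mu_Br_B^D=C_0\sum_{T\le T(B)}\sigma_T\theta_{T,B}$. If $B\st\wz B$, then $T(B)\st C\wz B$, so \eqref{pack} follows from \eqref{tree}.
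\end{proof}

\begin{lem}\label{dec}
Let $f$ be regular and compactly supported, and let it annihilate $\mathcal P_m$. Then $f=\sum_j\lz_ja_j$ in $\mathcal D'(\rn)$, where the $a_j$ are atoms on balls $B_j$ lying in a bounded set and $\cm\{\lz_j,B_j\}\ls Gf$ everywhere.
\end{lem}

\begin{proof}
After a dilation by a power of $2$, $f$ is supported in $B(0,1)$. Then $f*\phi$ is $\lz_0$ times an atom on $B(0,2)$, with $\lz_0\ls\nu_f(B(0,2))$. By Lemma \ref{basic}(iii), $\lz_0\omega_{B(0,2)}\ls Gf$.

Apply Lemma \ref{group} to the functions $u_B:=\mu_Ba_B$ of Lemma \ref{smooth}. By Lemma \ref{group}(b), the distribution $\sum_{B\in\ce_{i,S}}u_B$ is $2^{i+2}$ times an atom on $3S$. We discard those which vanish. It remains to prove that
\begin{equation}\label{goal}
\sum_i\sum_{S\in\cw_i}2^ik_{x,r}(3S)\ls Gf(x)\qquad(x\in\rn,\ r>0).
\end{equation}

We first show that, for each fixed $A\ge1$,
\begin{equation}\label{size}
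\begin{aligned}
\mu_B+h(B)&\ls Gf(x)&&\text{if }x\in AB,\\
|s_k(y)|&\ls Gf(x)&&\text{if }|x-y|\le A2^{-k}.
\end{aligned}
\end{equation}
The bound for $\mu_B$ follows from \eqref{pack} with $\wz B=B$. It shows that $s_k$ has Lipschitz constant $\ls\sum_{l<k}2^lGf(x)\ls2^kGf(x)$ on $B(y,2^{-k})$. Thus $|s_k(y)-s_k*\phi_k(y)|\ls Gf(x)$. Moreover,
$$s_k*\phi_k(y)=f*\phi_k(y)-f*\phi*\phi_k(y)-\sum_{r_B\le2^{-k}}\mu_B\,a_B*\phi_k(y).$$
The first two terms are $O(Gf(x))$ by the definition of $G$. The last is bounded by $C2^{kD}\sum_{B\st B(y,3\cdot2^{-k})}\mu_Br_B^D\ls Gf(x)$, by \eqref{tay} and \eqref{pack}. This bounds $s_k$, and the bound for $h$ follows.

If $x\in6S$, then $2^i<h^*(S)\ls Gf(x)$ by \eqref{size}. By Lemma \ref{group}(a), these terms contribute $O(Gf(x))$ to \eqref{goal}. If $x\notin6S$ and $3S$ meets $B(x,r)$, then $r_S<r/3$ and $S\st B(x,3r)$. So it suffices to show that
\begin{equation}\label{goal2}
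\sum_{S\in\cb,\,S\st B(x,3r)}h^*(S)r_S^D\ls r^DGf(x).
\end{equation}

Let $k:=\max\{0,\lfloor\log_2(1/r)\rfloor\}$. For $S$ in this sum, write $h^*(S)=h(B')$ with $16S\st16B'$. If $r_{B'}>2^{-k}$, then $k\ge1$, $r\le2^{-k}$ and $x\in19B'$, so $h(B')\ls Gf(x)$. If $r_{B'}\le2^{-k}$, then $|s_k|\ls Gf(x)$ on $B'$; this follows from \eqref{size} when $k\ge1$, while $s_0=0$. In either case, \eqref{18} yields
$$h^*(S)\le CGf(x)+\sum_{B:\ r_B\le2^{-k},\ S\st18B}\mu_B.$$
Since $2^{-k}<2r$, all these balls $B$ lie in $B(x,41r)$. Multiply by $r_S^D$ and sum over $S$. Then \eqref{geo} and \eqref{pack} give \eqref{goal2}.
\end{proof}

\begin{lem}\label{tail}
Suppose that the balls $B_j$ lie in a bounded set and that $\cm\{\lz_j,B_j\}$ is finite almost everywhere. Then $\cm\{\lz_j,B_j\}_{j>J}\to0$ almost everywhere as $J\to\infty$.
\end{lem}

\begin{proof}
Taking $r$ large in the definition of $\cm$ shows that $\sum_j\lz_jr_j^D<\infty$. Fix $A>0$ and let $F:=\{\cm\{\lz_j,B_j\}\le A\}$. Call a ball \emph{good} if at least half of its measure lies in $F$. By Remark \ref{r1}(i), $\sum_{\rm good}\lz_j|B_j|\le2A|\bigcup_jB_j|$. So $\sum_{\rm good}\lz_j\omega_{B_j}$ is integrable.

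Let $x$ be a density point of $F$ at which this series converges, and let $\delta\in(0,1)$. There is $r_0>0$ such that every ball $B(z,s)$ with $s<r_0$ and $|z-x|\le2s/\delta$ is good. Consider $\sum_{j>J}\lz_jk_{x,r}(B_j)$. The good balls and the balls with $\max\{r,r_j\}\ge r_0$ contribute at most
$$C\sum_{j>J,\ \rm good}\lz_j\omega_{B_j}(x)+r_0^{-D}\sum_{j>J}\lz_jr_j^D,$$
which is independent of $r$ and tends to $0$.

For the other nonzero terms we have $r<r_0$, $r_j<\delta r$ and $x_j\in B(x,2r)$. Cover $B(x,2r)$ by $O(\delta^{-n})$ balls of radius $\delta r$ centered in it. Each of them is good, so it contains some $y\in F$. The $B_j$ centered in it meet $B(y,2\delta r)$ and hence contribute at most $(2\delta)^DA$. The total is $O(\delta^NA)$. Letting $\delta\to0$ proves the assertion almost everywhere on $F$, and $A$ is arbitrary.
\end{proof}

\section{Dual Spaces of $\hv$}\label{s3}

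We need two more lemmas. Fix $\zeta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, put $\zeta_R:=\zeta(\cdot/R)$, and define
$$\langle\Pi_Rf,\psi\rangle:=\langle f,\zeta_R(\psi-P_{B(0,2R)}\psi)\rangle.$$
Then $\Pi_Rf$ has compact support and annihilates $\mathcal P_m$. If $f\in\lc$, then $\Pi_Rf=f$ for large $R$.

\begin{lem}\label{trunc}
We have $G(\phi_k*f)\ls Gf$ and $G(\Pi_Rf)\ls Gf$. If $\inf Gf=0$, then $G(f-\Pi_Rf)\to0$ pointwise as $R\to\infty$.
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(B(x,r))$ and $|\nabla^N\psi|\le1$. The function $\phi_k*\psi$ is supported in $B(x,r+2^{-k})$, and $|\nabla^N(\phi_k*\psi)|\ls\min\{1,2^kr\}^D$. This gives the first bound.

For the second, we may suppose that $B(x,r)$ meets $B(0,2R)$. Write $P:=P_{B(0,2R)}$. If $r\ge R$, then $\zeta_R(\psi-P\psi)$ is supported in $B(x,5r)$, and its $N$-th derivatives are $O(1)$ by Taylor's formula. If $r<R$, then \eqref{tay} gives $|\nabla^N(\zeta_R\psi)|\ls1$ and $|\nabla^N(\zeta_RP\psi)|\ls(r/R)^D$. These two functions are supported in $B(x,r)$ and $B(x,5R)$, respectively. Thus $G(\Pi_Rf)\ls Gf$.

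If $R>2|x|$ and $r<R/2$, then $\zeta_R\psi=\psi$. So the same estimates give, for $R>2|x|$,
$$G(f-\Pi_Rf)(x)\ls\sup_{s\ge R/2}s^{-D}\nu_f(B(x,s)).$$
As $B(x,s)\st B(y,s+|x-y|)$, the limit of this supremum is at most $Gf(y)$ for every $y$.
\end{proof}

De Philippis and Rindler \cite[Theorem 1.1]{dr} proved that the polar of a measure annihilated by a constant coefficient differential operator lies in the wave cone of that operator almost everywhere on the singular part. For the operator below, the wave cone consists of the matrices which annihilate $(\xi^\gamma)_{|\gamma|=N}$ for some $\xi\ne0$. Their theorem therefore contains the following statement.

\begin{lem}\label{dpr}
Let $\mu=(\mu_{\alpha\gamma})_{|\alpha|=|\gamma|=N}$ be a matrix of finite real measures on a ball, with $\sum_\gamma\partial^\gamma\mu_{\alpha\gamma}=0$ for all $\alpha$. Then $\det(d\mu/d|\mu|)=0$ almost everywhere with respect to the singular part of $|\mu|$.
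\end{lem}

Let $\mathcal N$ be the space of \emph{singular functionals}, that is, of those $L\in(\hv)^*$ which vanish on $\lc$.

\begin{thm}\label{dual}
Let $\vz$ satisfy \eqref{type}, let $m\in\zz_+$, and suppose that $\hv\ne\{0\}$.

{\rm(i)} There is a linear map $b\mapsto L_b$ from $\fl$ to $(\hv)^*$ such that $b$ represents $L_b$ and $\|L_b\|\ls\|b\|_\fl$.

{\rm(ii)} Every $L\in(\hv)^*$ is represented by a unique $b\in\fl$, and $\|b\|_\fl\ls\|L\|$. Consequently, $(\hv)^*\cong\fl\oplus\mathcal N$.

{\rm(iii)} The following statements are equivalent:
\begin{enumerate}
\item[\rm(a)] the dual of $\hv$ is $\fl$, that is, $\mathcal N=\{0\}$;
\item[\rm(b)] $\lc$ is dense in $\hv$;
\item[\rm(c)] $1\notin\lv$, and $M_D\sigma\notin\lv$ for every nonzero positive Radon measure $\sigma$.
\end{enumerate}
The constants in {\rm(i)} and {\rm(ii)} do not depend on $\vz$.
\end{thm}

\begin{proof}
(i) Let $b\in\fl$ and $f\in\lc$, and decompose $f$ by Lemma \ref{dec}. The function $\sum_j\lz_j|a_j|$ has bounded support and is at most $CGf\ls\|f\|_\infty$. By dominated convergence,
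\begin{equation}\label{pair}
\Big|\int fb\Big|\le\sum_j\lz_j\osc(b,B_j)\ls\|b\|_\fl\|f\|_\hv.
\end{equation}
Fix a free ultrafilter $\mathcal U$ on the positive integers. For $f\in\hv$, put
$$L_b(f):=\lim_{k\to\mathcal U}\int(\phi_k*\Pi_kf)\,b\,dx.$$
By \eqref{pair} and Lemma \ref{trunc}, the limit exists and $\|L_b\|\ls\|b\|_\fl$. If $f\in\lc$, then $\phi_k*\Pi_kf=\phi_k*f$ for large $k$, and dominated convergence gives $L_b(f)=\int fb$.

(ii) Fix a ball $B$. Let $g_k\in\lc$ be uniformly bounded, vanish off $B$, and tend to $0$ in $L^1$. Then $Gg_k\ls\min\{C\omega_B,Mg_k\}$, and $Mg_k\to0$ in measure. Dominated convergence along subsequences gives $L(g_k)\to0$. Hence $F\mapsto L(\chi_F-\chi_BP_B\chi_F)$ is an absolutely continuous complex measure on $B$. By approximation with simple functions, its density $b_B$ satisfies $L(a)=\int ab_B$ for all atoms $a$ on $B$.

By \eqref{osc}, this property determines $b_B$ modulo $\mathcal P_m$. After adding polynomials, the functions $b_{B(0,k)}$ therefore fit together to a function $b$ representing $L$, unique modulo $\mathcal P_m$. Given a finite family $\{\lz_j,B_j\}$, choose atoms $a_j$ on $B_j$ with $\int a_jb\gs\osc(b,B_j)$. Lemma \ref{basic}(iv) gives
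$$\sum_j\lz_j\osc(b,B_j)\ls L\Big(\sum_j\lz_ja_j\Big)\ls\|L\|\,\|\cm\{\lz_j,B_j\}\|_\lv.$$
Finally, $L-L_b\in\mathcal N$.

(iii) Clearly (b) implies (a). Assume (c) and let $f\in\hv$. By Lemma \ref{basic}(ii), the measures $\sigma_k:=\sum_{B\in\cb_k}\nu_f(B)\delta_{x_B}$ satisfy
$$\sigma_k(B(x,r))\ls\nu_f(B(x,2r))\ls r^DGf(x)\qquad(2^{-k}\le r).$$
They are thus locally uniformly bounded, and each vague limit point $\sigma$ satisfies $M_D\sigma\ls Gf$. By (c), $\sigma=0$. So every element of $\hv$ is regular. Since $1\notin\lv$, we have $\inf Gf=0$. By Lemma \ref{trunc} and dominated convergence, $\Pi_Rf\to f$ in $\hv$. Now apply Lemma \ref{dec} to $\Pi_Rf\in\hv$. By Lemmas \ref{basic}(iv) and \ref{tail} and dominated convergence, the resulting series converges in $\hv$. This proves (b).

It remains to show that (a) implies (c). If $1\in\lv$, then $1\in\hv$. For $k\ge0$ and $|x|<1$, we have $|f*\phi_{-k}(0)|\ls Gf(x)$. So $f\mapsto\lim_{k\to\mathcal U}f*\phi_{-k}(0)$ belongs to $\mathcal N$, and it takes the value $1$ at $f=1$. Thus (a) fails.

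Next assume (a), and suppose that $M_D\sigma\in\lv$ with $\sigma\ne0$. We may take $\sigma$ compactly supported in a ball $B$. Since $M_D\sigma<\infty$ almost everywhere and $D>n$, the measure $\sigma$ is singular. For $|\alpha|=N$, we have $G(\partial^\alpha\sigma)\le M_D\sigma$, so $\partial^\alpha\sigma\in\hv$.

The seminorm $f\mapsto\nu_f(B)$ is continuous on $\hv$ by Lemma \ref{basic}(iii). By (a) and the Hahn-Banach theorem, $\lc$ is dense for this seminorm. Given $\epsilon>0$, we can therefore choose real $g_\alpha\in\lc$ with $\nu_{\partial^\alpha\sigma-g_\alpha}(B)<\epsilon$. The Hahn-Banach and Riesz theorems give real measures $\tau_{\alpha\gamma}$ of total variation at most $\epsilon$ such that
$$\partial^\alpha\sigma-g_\alpha=\sum_{|\gamma|=N}\partial^\gamma\tau_{\alpha\gamma}\quad\text{in }B.$$
Integrating $N$ times in the first variable, we also write $g_\alpha=\sum_{|\gamma|=N}\partial^\gamma v_{\alpha\gamma}$ with $v_{\alpha\gamma}\in L^\infty(B)$. With $I$ the identity matrix, $\mu:=I\sigma-\tau-v\,dx$ satisfies the hypothesis of Lemma \ref{dpr}.

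On a suitable Lebesgue null set carrying $\sigma$, we have $\mu=(I-d\tau/d\sigma)\sigma$. Moreover, $\int\|d\tau/d\sigma\|\,d\sigma\ls\epsilon$. For small $\epsilon$, the matrix $I-d\tau/d\sigma$ is thus invertible on a set of positive $\sigma$-measure. This contradicts Lemma \ref{dpr} and completes the proof.
\end{proof}

\begin{rem}\label{r3}
(i) The condition on measures in (c) holds if $\lv\st L^p_{\rm loc}$ for some $p\in(n/D,1]$. Indeed, splitting a dyadic unit cube $Q_0$ into dyadic cubes $Q$ of side length $2^{-k}$ gives
$$\int_{Q_0}(M_D\sigma)^p\,dx\gs2^{k(Dp-n)}\sum_Q\sigma(Q)^p\ge2^{k(Dp-n)}\sigma(Q_0)^p,$$
and we may let $k\to\infty$.

(ii) In particular, the dual of $\hv$ is $\fl$ when $\vz(x,t)=t^{p(x)}$ and $p(\cdot)$ is any measurable function with $n/D<\inf p\le\sup p<\infty$. The duality theorems of \cite{ns} and \cite{zhyy} require log-H\"older continuity and a maximal inequality, respectively.
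\end{rem}

\section{The Characterization of Campanato Duality}\label{s4}

We now decide when $\fl$ can be described by single balls. We begin with three elementary estimates for balls and cubes. Comparing $\omega_E$ with $\omega_{E'}$ gives
\begin{equation}\label{mono}
\rho(E)\ls\rho(E')\ls(r_{E'}/r_E)^D\rho(E)\quad\text{if }E\cap E'\ne\emptyset,\ r_E\le r_{E'}.
\end{equation}
If $E_j$ meets $B(x,r)$, then $|E_j\cap B(x,2r)|\gs\min\{r,r_{E_j}\}^n$. Comparing volumes and using $D>n$, we obtain
\begin{equation}\label{ker}
\sum_jk_{x,r}(E_j)\ls k_{x,r}(E)\quad\text{for pairwise disjoint }E_j\st E.
\end{equation}
Finally, if $b=\sum_jb_j$ is a finite sum with $b_j\in C_c^\infty(E_j^\circ)$, then Taylor's formula gives
\begin{equation}\label{bumps}
\osc(b,B)\ls\sum_{E_j\cap B\ne\emptyset,\ r_{E_j}\le r_B}\|b_j\|_{L^1}+r_B^D\sup_B\sum_{r_{E_j}>r_B}|\nabla^Nb_j|.
\end{equation}

In the next two lemmas we assume that
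\begin{equation}\label{single}
\|b\|_\fl\ls\|b\|_{\cl_m^\rho}\quad\text{for all }b\in\cl_m^\rho.
\end{equation}

\begin{lem}\label{super}
If \eqref{single} holds, then $\sum_j\rho(B_j)\ls\rho(B)$ for all pairwise disjoint balls $B_j$ contained in a ball $B$.
\end{lem}

\begin{proof}
Fix a finite disjoint family and let $K:=\sup_B\rho(B)^{-1}\sum_{B_j\st B}\rho(B_j)$. This is finite by \eqref{mono}. We must bound $K$, so assume that $\delta:=K^{-1/D}<1/4$. Choose $B$ for which the quotient exceeds $K/2$, and keep only the balls $B_j\st B$. For points $z_j\in\frac14B_j$, let $B_j':=B(z_j,\delta r_j)\st\frac12B_j$ and
$$b:=\sum_jb_j,\qquad b_j:=\frac{\rho(B_j)}{K(\delta r_j)^n}\,\phi\Big(\frac{\cdot-z_j}{\delta r_j}\Big).$$
Then $\|b_j\|_{L^1}\sim\osc(b,B_j')\sim\rho(B_j)/K$ and $|\nabla^Nb_j|\ls\rho(B_j)r_j^{-D}$. By \eqref{bumps} with $E_j=B_j$, \eqref{mono} and the definition of $K$, we have $\|b\|_{\cl_m^\rho}\ls1$.

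If $x\notin B_j$, then $k_{x,r}(B_j')\ls\delta^Dk_{x,r}(B_j)$. So \eqref{ker} gives
$$\cm\{1,B_j'\}\ls\delta^D\omega_B+g,\qquad g:=\sum_j\omega_{B_j'}\chi_{B_j}\le\chi_B.$$
Choose the $z_j$ uniformly at random in $\frac14B_j$. Then $\mathbb Eg(x)\ls\delta^n$ for every $x$. By \eqref{type} and Jensen's inequality,
$$\mathbb E\int\vz\Big(x,\frac g{\rho(B)}\Big)dx\ls\delta^{np_0}\int_B\vz\Big(x,\frac1{\rho(B)}\Big)dx\ls\delta^{np_0}.$$
Thus $\|g\|_\lv\ls\delta^{np_0/p_1}\rho(B)$ for some choice of the $z_j$. Now \eqref{single} yields
$$\rho(B)\ls\sum_j\osc(b,B_j')\ls(\delta^D+\delta^{np_0/p_1})\rho(B).$$
Hence $\delta\gs1$, that is, $K\ls1$.
\end{proof}

\begin{lem}\label{nec}
If \eqref{single} holds, then so does \eqref{low}.
\end{lem}

\begin{proof}
By \eqref{osc}, \eqref{pair}, Lemma \ref{basic}(iv) and \eqref{single}, every finite family of cubes satisfies
\begin{equation}\label{cubes}
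\sum_Q\lz'_Q\osc(b,Q)\ls\|b\|_{\cl^\rho_m}\|\cm\{\lz'_Q,Q\}\|_\lv.
\end{equation}
Replace each ball in \eqref{low} by a dyadic cube of comparable size inside it. It then suffices to treat a finite family $\cq$ of dyadic cubes with coefficients $\lz_Q>0$ and $\|\cm\{\lz_Q,Q\}\|_\lv=1$.

For $Q\in\cq$, let $\wz\rho(Q)$ be the largest sum $\sum\rho(Q')$ over pairwise disjoint $Q'\in\cq$ contained in $Q$. Lemma \ref{super} gives $\wz\rho\sim\rho$. Let $\tau_Q:=\wz\rho(Q)-\sum\wz\rho(Q')\ge0$, the sum being over the maximal proper subcubes of $Q$ in $\cq$. Then $\wz\rho(Q)=\sum_{Q'\st Q}\tau_{Q'}$.

Select \emph{stopping cubes} $S$ as follows. Start with the maximal cubes of $\cq$. Inside a selected $S$, select the maximal $Q\in\cq$ with $\tau_Qr_Q^{-D}>2\tau_Sr_S^{-D}$, and continue. Let $S(Q)$ be the smallest stopping cube containing $Q$. Then $\tau_Q\le2\tau_{S(Q)}(r_Q/r_{S(Q)})^D$. Summing this over subcubes and using $D>n$, we find that
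\begin{equation}\label{split}
\sum_Q\lz_Q\rho(Q)\ls\sum_Q\lz_Q\tau_{S(Q)}\Big(\frac{r_Q}{r_{S(Q)}}\Big)^D+\sum_S\tau_S\Lambda(S)=:\mathrm I_1+\mathrm I_2,
\end{equation}
where $\Lambda(Q):=\sum_{Q'\supset Q}\lz_{Q'}$.

We claim that, whenever $\psi_S\in C_c^\infty(S^\circ)$ and $|\nabla^N\psi_S|\ls r_S^{-D}$,
\begin{equation}\label{test}
\Big\|\sum_S\tau_S\psi_S\Big\|_{\cl^\rho_m}\ls1.
\end{equation}
Use \eqref{bumps}. Since $\|\psi_S\|_{L^1}\ls1$, the first sum there is bounded by $C\sum\wz\rho(S)$ over the maximal cubes occurring in it. This is $O(\rho(B))$ by Lemma \ref{super}. In the second sum, the numbers $\tau_Sr_S^{-D}$ at least double along the stopping cubes containing a given point. The last of them is $O(\rho(B)r_B^{-D})$ by \eqref{mono}. This proves \eqref{test}.

Below, the symbols $\varepsilon$ denote independent random signs. As $\osc(\cdot,Q)$ is a seminorm, $\mathbb E\osc(\sum_i\varepsilon_ib_i,Q)\ge\max_i\osc(b_i,Q)$.

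To estimate $\mathrm I_1$, take the Whitney cubes $W$ of each $S^\circ$. Their dilates $\frac98W$ lie in $S^\circ$ and have bounded overlap. Keep the finitely many $W$ that contain the center of a cube of $\cq$. Choose a smooth $\psi_{S,W}$, supported in $\frac98W$, which equals $r_S^{-D}[(x-x_W)\cdot e_1]^N$ on $\frac{17}{16}W$ and satisfies $|\nabla^N\psi_{S,W}|\ls r_S^{-D}$. If $Q\st S$ and $x_Q\in W$, then $r_W\gs r_Q$. So $Q\cap\frac{17}{16}W$ contains a ball of radius comparable to $r_Q$, and $\osc(\psi_{S,W},Q)\gs(r_Q/r_S)^D$. With $b:=\sum_{S,W}\varepsilon_{S,W}\tau_S\psi_{S,W}$, estimates \eqref{cubes} and \eqref{test} give
$$\mathrm I_1\ls\mathbb E\sum_Q\lz_Q\osc(b,Q)\ls1.$$

To estimate $\mathrm I_2$, let $\cq_t$ be the family of maximal $Q\in\cq$ with $\Lambda(Q)>t$, where $t>0$. Then $Q\in\cq_t$ exactly when $\Lambda(Q)-\lz_Q\le t<\Lambda(Q)$. For $t\in(2^{i-1},2^i]$, each cube of $\cq_{2^i}$ lies in a cube of $\cq_t$. Thus \eqref{ker} gives
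\begin{equation}\label{layer}
\sum_i2^i\sum_{T\in\cq_{2^i}}k_{x,r}(T)\ls\int_0^\infty\sum_{Q\in\cq_t}k_{x,r}(Q)\,dt=\sum_Q\lz_Qk_{x,r}(Q).
\end{equation}
Assign each stopping cube $S$ to the pair $(i,T)$ with $2^i<\Lambda(S)\le2^{i+1}$ and $S\st T\in\cq_{2^i}$. Let $a_T$ be the product of the first $N$ Rademacher functions of the first variable, rescaled to $T$. It is an $N$-fold finite difference of a characteristic function, and hence an atom on $T$. It is constant, equal to $\pm1$, on each dyadic subcube of side length $2^{-N}r_T$. For $S$ assigned to $(i,T)$, we can therefore choose $\psi_S$ as in \eqref{test} with $\int a_T\psi_S=1$.

Let $b_{i,T}$ be the sum of $\tau_S\psi_S$ over these $S$, so that $\osc(b_{i,T},T)\ge\sum\tau_S$. With $b:=\sum\varepsilon_{i,T}b_{i,T}$ and with $(i,T)$ running over the finitely many pairs used, \eqref{cubes}, \eqref{test} and \eqref{layer} give
$$\mathrm I_2\le2\,\mathbb E\sum_{(i,T)}2^i\osc(b,T)\ls1.$$
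Together with \eqref{split}, this proves \eqref{low}.
\end{proof}

The summation over scales in the next lemma is modeled on Hedberg's argument \cite{h72}.

\begin{lem}\label{hed}
Condition \eqref{low} implies \eqref{rd}. If $p_1<1$, then \eqref{rd} implies \eqref{low}.
\end{lem}

\begin{proof}
By \eqref{ker}, condition \eqref{low} gives $\sum_j\rho(B_j)\ls\rho(B)$ for disjoint balls $B_j\st B$. Apply this to the balls $B(x_B+3\cdot2^{-l}r_Be_1,2^{-l}r_B)$, $2\le l\le K$. By \eqref{mono}, $(K-1)\rho(2^{-K}B)\ls\rho(B)$, which gives \eqref{rd}.

For the converse, put
$$U(y,r):=r^{-D}\rho(B(y,r))=\|(r+|\cdot-y|)^{-D}\|_\lv.$$
This function is continuous and nonincreasing in $r$, and it tends to $0$ as $r\to\infty$. Also $U(y,r)\sim U(y',r)$ if $|y-y'|\le r$. Normalize $g:=\cm\{\lz_j,B_j\}$ by $\int\vz(x,g)\,dx=1$, and let
$$d_j(x):=r_j+|x-x_j|,\qquad t_j(x):=\frac1{d_j(x)^DU(x_j,r_j)g(x)}.$$
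Then $\int\vz(x,t_jg)\,dx=1$.

For a small $\eta>0$, choose $R_j>r_j$ with $U(x_j,R_j)=\eta U(x_j,r_j)$. On $\{d_j>R_j\}$ we have $d_j^{-D}\le2^D(R_j+|\cdot-x_j|)^{-D}$, so $\|t_jg\chi_{\{d_j>R_j\}}\|_\lv\le2^D\eta$. By \eqref{type}, this set and the set $\{t_j\le\eta\}$ each contribute $O(\eta^{p_0})$ to $\int\vz(x,t_jg)\,dx$. Fix $\eta$ small enough and put $F_j:=\{d_j\le R_j,\ t_j>\eta\}$. Then
\begin{equation}\label{half}
\frac12\le\int_{F_j}\vz(x,t_jg)\,dx\ls\int_{F_j}t_j^{p_1}\vz(x,g)\,dx.
\end{equation}

Fix $x$, and let $J_k$ be the set of $j$ with $x\in F_j$ and $2^{k-1}<d_j(x)\le2^k$. For $j\in J_k$ we have $U(x_j,r_j)\sim U(x_j,d_j(x))\sim U(x,2^k)$. Hence
$$v_k:=g(x)\rho(B(x,2^k))\sim1/t_j(x)<1/\eta.$$
Moreover, $\lz_j\rho(B_j)t_j(x)=\lz_j(r_j/d_j(x))^D/g(x)$. The sum of these numbers over $J_k$ is at most $2^D$, because $B_j\st B(x,2^k)$. Therefore
$$\sum_{j:\,x\in F_j}\lz_j\rho(B_j)t_j(x)^{p_1}\ls\sum_{k:\,v_k\le C}v_k^{1-p_1}\ls1.$$
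The last step uses $p_1<1$ and the fact that, by \eqref{rd}, the nondecreasing sequence $v_k$ at least doubles over a fixed number of steps. Multiplying \eqref{half} by $\lz_j\rho(B_j)$ and summing, we obtain $\sum_j\lz_j\rho(B_j)\ls1$.
\end{proof}

\begin{thm}\label{main}
Let $\vz$ satisfy \eqref{type}, let $m\in\zz_+$, and suppose that $\hv\ne\{0\}$. The following statements are equivalent:

{\rm(i)} the dual of $\hv$ is $\cl_m^\varrho$ for some positive function $\varrho$;

{\rm(ii)} the dual of $\hv$ is $\cl_m^\rho$;

{\rm(iii)} \eqref{point} and \eqref{low} hold.

\noindent If $\vz$ has upper type $p_1<1$, they are also equivalent to

{\rm(iv)} \eqref{point} and the reverse doubling condition \eqref{rd} hold.
\end{thm}

\begin{proof}
Trivially (ii) implies (i). Assume (i). By Theorem \ref{dual}, $\fl=\cl_m^\varrho$ with equivalent norms, and condition (c) holds. Taking $\sigma=\delta_y$ gives \eqref{point}.

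For a ball $B$, let $\psi:=r_B^N\phi((\cdot-x_B)/r_B)$, so that $\osc(\psi,B)\sim r_B^D$. For every $x$, the function $\psi$ is supported in $B(x,r_B+|x-x_B|)$. So \eqref{tay} gives
$$\omega_B(x)\sum_j\lz_j\osc(\psi,B_j)\ls r_B^D\,\cm\{\lz_j,B_j\}(x).$$
Hence $r_B^D/\varrho(B)\ls\|\psi\|_\fl\ls r_B^D/\rho(B)$, that is, $\rho\ls\varrho$. It follows that $\|b\|_\fl\ls\|b\|_{\cl_m^\varrho}\ls\|b\|_{\cl_m^\rho}$. Lemma \ref{nec} now gives \eqref{low}, and (iii) is proved.

Assume (iii). By \eqref{low} and Remark \ref{r1}(i), $\fl=\cl^\rho_m$ with equivalent norms. So it suffices to check condition (c) of Theorem \ref{dual}. By Lemma \ref{hed}, $\rho$ is unbounded, whence $1\notin\lv$.

Suppose that $M_D\sigma\in\lv$ for some $\sigma\ne0$, which we may take compactly supported. To the ball $B_Q$ inscribed in each dyadic cube $Q$ of side length $2^{-k}$, attach the coefficient $\lz_Q:=2^{kD}\sigma(Q)$. Then $\cm\{\lz_Q,B_Q\}\ls M_D\sigma$. So \eqref{low} gives, uniformly in $k$,
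$$\int\|(2^{-k}+|\cdot-y|)^{-D}\|_\lv\,d\sigma(y)\ls\|M_D\sigma\|_\lv.$$
By monotone convergence, $|\cdot-y|^{-D}\in\lv$ for $\sigma$-almost every $y$. This contradicts \eqref{point}, so (ii) holds. The last assertion follows from Lemma \ref{hed}.
\end{proof}

\begin{cor}\label{cor}
If $\vz$ has upper type $1$ and $\rho(B)\ls\|\chi_B\|_\lv$ for all balls $B$, then the dual of $\hv$ is $\cl_{\vz,1,m}$. This applies to every growth function and every $m\ge m(\vz)$.
\end{cor}

\begin{proof}
Let $g:=\cm\{\lz_j,B_j\}\ge\sum_j\lz_j\chi_{B_j}$, $c_j:=\lz_j\|\chi_{B_j}\|_\lv$ and $c:=\sum_jc_j$. Upper type $1$ gives
$$\frac{c_j}c\,\vz\Big(x,\frac{\lz_j\chi_{B_j}}{c_j}\Big)\ls\Big(\frac{c_j}c+\frac{\lz_j\chi_{B_j}}g\Big)\vz\Big(x,\frac gc\Big).$$
Summing and integrating, we get $1\ls\int\vz(x,g/c)\,dx$. So $c\ls\|g\|_\lv$, and \eqref{low} holds. If $|\cdot-y|^{-D}\in\lv$, then, as $r\to0$,
$$0<\rho(B(y,1))\le r^{-D}\rho(B(y,r))\ls\big\||\cdot-y|^{-D}\chi_{B(y,r)}\big\|_\lv\to0,$$
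which is absurd. So Theorem \ref{main} applies, and $\rho(B)\sim\|\chi_B\|_\lv$.

If $\vz$ is a growth function and $m\ge m(\vz)$, there are $q>q(\vz)$ and a lower type $p_0$ with $Dp_0>nq$. The doubling property of $A_q$ weights gives
$$\int\vz(x,t\omega_B)\,dx\ls\sum_{l\ge0}2^{-l(Dp_0-nq)}\int_B\vz(x,t)\,dx.$$
Taking $t=\|\chi_B\|_\lv^{-1}$ yields $\rho(B)\ls\|\chi_B\|_\lv$.
\end{proof}

\begin{rem}\label{ex}
(i) For a growth function, $\hv$ does not depend on $m\ge m(\vz)$, by the radial maximal function characterization in \cite{lhy}. So Corollary \ref{cor} contains \cite[Theorem 3.5]{ly}.

(ii) Doubling is not necessary for Campanato duality. Let $n\ge2$, $p\in(n/D,1)$ and $\vz(x,t):=w(x\cdot e_1)t^p$, where $w$ is any bounded, positive and continuous function, such as $e^{-s^2}$. Then \eqref{point} holds. Rescaling the last $n-1$ variables gives $\rho(\delta B)^p\le\delta^{n-1}\rho(B)^p$ for $\delta\in(0,1)$. Thus the dual of $\hv$ is $\cl_m^\rho$.

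(iii) The restriction $p_1<1$ in Theorem \ref{main}(iv) is sharp. Take $p=1$ and $w(s)=e^{-s^2}$ in (ii). Then \eqref{point} and \eqref{rd} still hold, and $\rho(B(y,r))\sim r^{n-1}$ when $r\ge1$ and $|y\cdot e_1|\le3r$. For each $0\le k\le K$, place $2^{(K-k)(n-1)}$ disjoint balls of radius $2^k$ in $B(0,C2^K)$, with centers on $\{x\cdot e_1=3\cdot2^k\}$. All these balls are disjoint, and the sum of their values of $\rho$ is $\gs K\rho(B(0,C2^K))$. By \eqref{ker}, condition \eqref{low} fails.

(iv) Let $\vz(x,t):=(1+|x|)^{-a}t^p$ with $p\in(n/D,1]$. For $0\le a<n$, this is a growth function, and the dual of $\hv$ is $\cl_{\vz,1,m}$. For $a=n$, the dual is $\fl$ by Theorem \ref{dual} and Remark \ref{r3}(i). It is not $\cl_m^\varrho$ for any $\varrho$, because $\rho(B(0,R))^p\sim\log R$ for $R\ge2$, which violates \eqref{rd}. For $a>n$, we have $1\in\lv$, and nonzero singular functionals exist. Hence neither the families of balls nor the summand $\mathcal N$ can be removed from Theorem \ref{dual}.
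\end{rem}

\end{document}
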